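\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,tikz}

\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\oS}{\overline{\mathscr{S}}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Kz}{\operatorname{K}_0}
\newcommand{\Ksp}{\operatorname{K}_0^{\operatorname{sp}}}
\newcommand{\idx}{\operatorname{index}_{\cT}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\id}{id}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=4pt}
\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
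\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{IntroDefinition}[IntroTheorem]{Definition}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Higher tropical friezes and rigid objects]{Tropical friezes and rigid objects in higher homological algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J\o rgensen proved that the index on a $(d+2)$-angulated category is additive up to an error term, and used it to produce tropical friezes when $d$ is odd. Both results assume an ambient triangulated category.

\medskip\noindent
We remove this assumption and determine, for each $d$, when the index satisfies the tropical exchange relations for all pairs of objects. For odd $d$ we construct further friezes: in a $2d$-Calabi--Yau category, each rigid object of class zero in the Grothendieck group gives one. No cluster tilting object is needed.

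\medskip\noindent
In finite type this leads to a classification. In particular, we find all tropical friezes on the higher cluster category of any $d$-representation finite algebra with acyclic quiver over an algebraically closed field. Guo's theorem that in Dynkin type every tropical frieze comes from an index turns out to fail for each odd $d\geqslant 3$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Tropical friezes are integer valued functions on a category which obey the exchange relations of cluster theory, with product and sum replaced by sum and maximum. Guo introduced them on $2$-Calabi--Yau triangulated categories and proved two theorems about them.
\begin{itemize}[itemsep=4pt]
\item A linear form applied to Palu's index is a tropical frieze, provided that the form satisfies certain inequalities, see \cite[thm.\ 3.1]{G}.
\item On the cluster category of a Dynkin quiver, every tropical frieze is obtained in this way, see \cite[thm.\ 5.1]{G}.
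\end{itemize}
J\o rgensen \cite{J} extended the first theorem to the $(d+2)$-angulated categories of Geiss, Keller, and Oppermann \cite{GKO}, assuming that $d$ is odd and that the category is standard. We will drop standardness, treat even $d$, and find the higher version of the second theorem. The literal generalisation is false. The correct one is stated in terms of rigid objects, which need not be summands of cluster tilting objects.

\subsection{Background: The index and tropical friezes}
\label{subsec:background}

Let $k$ be a field, $d\geqslant 1$ an integer, and $\cS$ an essentially small $k$-linear $\Hom$-finite $(d+2)$-angulated category with split idempotents and $d$-suspension $\Sigma^d$. We shorten ``$(d+2)$-angle'' to ``angle''. The Grothendieck group $\Kz(\cS)$ is the quotient of the split Grothendieck group $\Ksp(\cS)$ by the elements $\sum_{i=0}^{d+1}(-1)^i[s_i]$ given by angles
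\begin{equation}
\label{equ:angle}
 s_{d+1}\xrightarrow{\sigma_{d+1}} s_d\rightarrow\cdots\rightarrow s_1\xrightarrow{\sigma_1}s_0\xrightarrow{\gamma}\Sigma^d s_{d+1},
\end{equation}
see \cite{BT}. An \emph{additive function} is a homomorphism $f:\Ksp(\cS)\rightarrow\BZ$, and we write $f(s)$ for $f([s])$.

An object $r$ is \emph{rigid} if $\cS(r,\Sigma^d r)=0$. Following \cite[def.\ 5.3]{OT}, a rigid object $t$ is \emph{cluster tilting} if each $s\in\cS$ lies in an angle
\begin{equation}
\label{equ:resolution}
 t_d\rightarrow\cdots\rightarrow t_0\xrightarrow{\rho} s\xrightarrow{\varepsilon}\Sigma^d t_d
\end{equation}
with the $t_i$ in $\cT=\add(t)$. The index of \cite[def.\ B]{J} is $\idx(s)=\sum_{i=0}^d(-1)^i[t_i]\in\Ksp(\cT)$. Put $\Gamma=\End(t)$ and $F=\cS(t,-):\cS\rightarrow\md\Gamma$.

The category $\cS$ is \emph{$2d$-Calabi--Yau} if $\Sigma^{2d}=(\Sigma^d)^2$ is a Serre functor. Assume this, and let $f$ be an additive function. Given angles
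\[
 s'\rightarrow x_d\rightarrow\cdots\rightarrow x_1\rightarrow s\xrightarrow{\gamma}\Sigma^d s',
 \qquad
 s\rightarrow y_1\rightarrow\cdots\rightarrow y_d\rightarrow s'\xrightarrow{\gamma'}\Sigma^d s,
\]
set $X(\gamma)=\sum_{i=1}^d(-1)^{i+1}f(x_i)$ and $Y(\gamma')=\sum_{i=1}^d(-1)^{i+1}f(y_i)$. By Proposition \ref{pro:chi}, these numbers depend only on $\gamma$ and $\gamma'$, and do not change under multiplication of $\gamma$ or $\gamma'$ by a non-zero scalar.

\begin{IntroDefinition}
An additive function $f$ is a \emph{strong tropical frieze} if
\begin{equation}
\label{equ:frieze}
 f(s)+(-1)^{d+1}f(s')=\max\{\,X(\gamma),\,Y(\gamma')\mid \gamma\neq0,\ \gamma'\neq0\,\}
\end{equation}
for all objects $s,s'$ with $\cS(s,\Sigma^d s')\neq0$. It is a \emph{tropical frieze} if \eqref{equ:frieze} holds for all \emph{exchange pairs}, that is, for indecomposable $s,s'$ with $\dim_k\cS(s,\Sigma^d s')=1$.
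\end{IntroDefinition}

The second notion is that of \cite[def.\ A]{J}. The first is modelled on the multiplication formula of Caldero and Keller \cite{CK}.

\subsection{Tropical friezes from the index}

Our first result is \cite[thm.\ C]{J} without the assumption that $\cS$ is standard, that is, without a realisation of $\cS$ as a $d$-cluster tilting subcategory of a triangulated category.

\begin{IntroTheorem}[=Theorem \ref{thm:theta}]
\label{thm:B}
Let $t\in\cS$ be cluster tilting. There is a unique homomorphism $\theta:\Kz(\md\Gamma)\rightarrow\Ksp(\cT)$ such that each angle \eqref{equ:angle} satisfies
\[
 \sum_{i=0}^{d+1}(-1)^i\idx(s_i)=\theta([\Img F\gamma]).
\]
\end{IntroTheorem}

For a homomorphism $\varphi:\Ksp(\cT)\rightarrow\BZ$, write $\varphi\theta\geqslant0$ if $\varphi\theta([N])\geqslant0$ for each $N\in\md\Gamma$. By \cite[thm.\ D]{J}, this condition makes $\varphi\circ\idx$ a tropical frieze if $\cS$ is standard and $2d$-Calabi--Yau and $d$ is odd. The next result strengthens the conclusion, adds converses, and covers all $d$.

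\begin{IntroTheorem}[=Theorem \ref{thm:index_frieze}]
\label{thm:C}
Let $\cS$ be $2d$-Calabi--Yau and $t\in\cS$ cluster tilting.
\begin{enumerate}
\item $\varphi\circ\idx$ is a strong tropical frieze if and only if $\varphi\theta\geqslant0$ (for odd $d$) or $\varphi\theta=0$ (for even $d$). If each indecomposable summand of $t$ has endomorphism ring $k$, then the word ``strong'' can be omitted.
\item A strong tropical frieze $f$ has the form $\varphi\circ\idx$ if and only if $f(\Sigma^d t)=(-1)^df(t)$.
\item If $d$ is even and $(\Sigma^d)^nt\cong t$ for some $n\geqslant1$, then $\varphi\theta\geqslant0$ implies $\varphi\theta=0$.
\end{enumerate}
\end{IntroTheorem}

In particular, \cite[thm.\ D]{J} holds for every $d$ if $\cS$ has \emph{finite type}, meaning finitely many indecomposable objects up to isomorphism.

\subsection{Tropical friezes from rigid objects}

Given $t$, let $\oS$ be the quotient of $\cS$ by the morphisms factoring through $\cT$. Pair $\Ksp(\cT)$ with $\Kz(\md\Gamma)$ by $\langle[t'],[N]\rangle=\dim_k\Hom_\Gamma(Ft',N)$.

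\begin{IntroTheorem}[=Theorem \ref{thm:rigid_frieze}]
\label{thm:D}
Let $\cS$ be $2d$-Calabi--Yau, $d$ odd, and $r\in\cS$ rigid.
\begin{enumerate}
\item An additive function $f$ is a strong tropical frieze if
\begin{equation}
\label{equ:r}
 \sum_{i=0}^{d+1}(-1)^if(s_i)=\rank\cS(r,\gamma)\quad\text{for each angle \eqref{equ:angle}.}
\end{equation}
Such a function exists if $[r]=0$ in $\Kz(\cS)$.
\item If $t\in\cS$ is cluster tilting, then the functions satisfying \eqref{equ:r} are precisely the functions
\[
 s\mapsto\varphi\big(\idx(s)\big)+\dim_k\oS(r,s)
 \quad\text{where}\quad
 \varphi\theta=-\langle\idx(\Sigma^dr),-\rangle.
\]
\end{enumerate}
\end{IntroTheorem}

The term $\dim_k\oS(r,s)$ vanishes for $r\in\cT$, and then we are back at the friezes of \cite{J}. Our main result says that in finite type there is nothing more to find.

\begin{IntroTheorem}[=Theorem \ref{thm:classification}]
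\label{thm:E}
Let $d\geqslant1$ be arbitrary. Let $\cS$ be $2d$-Calabi--Yau of finite type, with $\End(s)/\rad\End(s)=k$ for each indecomposable $s$.
\begin{enumerate}
\item Equation \eqref{equ:r} defines a bijection $f\mapsto r$,
\[
 \frac{\{\text{strong tropical friezes}\}}{\Hom(\Kz(\cS),\BZ)}
 \longrightarrow
 \frac{\{\text{rigid }r\text{ with }[r]=0\text{ in }\Kz(\cS)\}}{\text{isomorphism}},
\]
where $\Hom(\Kz(\cS),\BZ)$ acts by addition. If $d$ is even, then only $r=0$ occurs.
\item If $t$ is cluster tilting, then $f$ has the form $\varphi\circ\idx$ if and only if $r\in\cT$.
\item If $\End(s)=k$ for each indecomposable $s$, then every tropical frieze is strong. Indeed, it is enough to check \eqref{equ:frieze} on the pairs $(s,\Sigma^ds)$ with $s$ indecomposable.
\end{enumerate}
\end{IntroTheorem}

Let $k$ be algebraically closed. The higher cluster category of a $d$-representation finite algebra is $2d$-Calabi--Yau of finite type by \cite[thm.\ 5.2]{OT}. If the quiver of the algebra is acyclic, then non-zero endomorphisms of indecomposable objects are invertible by \cite[sec.\ 3]{OT2}. So Theorem \ref{thm:E} classifies all tropical friezes on these categories.

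For $d=1$ every rigid object is a summand of a cluster tilting object, and we recover \cite[thm.\ 5.1]{G}. For each odd $d\geqslant3$, Proposition \ref{pro:example} gives tropical friezes which do not come from the index with respect to any cluster tilting object. Figure \ref{fig:frieze} shows one.

\begin{figure}
\begin{tikzpicture}[scale=2]
 \foreach \a/\v in {0/1,40/0,80/0,120/1,160/0,200/0,240/1,280/0,320/0}
 { \node at (\a:1){$\v$};
   \draw[->] ({\a+8}:1) arc ({\a+8}:{\a+32}:1); }
\end{tikzpicture}
\caption{A tropical frieze on the $5$-angulated category of \cite[sec.\ 7]{J} which does not come from an index. Five consecutive values $a,b,c,d,e$ satisfy $a+e=\max\{b-c+d,0\}$.}
\label{fig:frieze}
\end{figure}

\subsection{Related work and limitations}

The index has been interpreted through relative Grothendieck groups by J\o rgensen and Shah \cite{JS} and by Ogawa and Shah \cite{OS}. Fedele, J\o rgensen, and Shah proved additivity with an error term for triangulated and $d$-exact categories \cite{FJS1,FJS2}, using methods from \cite{CGMZ}. From them we take the plan of defining the error term on all finitely presented functors first. The additional step here is Lemma \ref{lem:resolution}, which shows that the error term descends to the index of \cite{J}. Oppermann and Thomas \cite{OT2} described how the index of a rigid object changes under mutation.

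For $d=1$ and Dynkin type, the necessity in Theorem \ref{thm:C}(i) is in \cite[sec.\ 3]{G}. In that case the link between friezes and compatible collections of indecomposable objects is related to Ringel's conjecture on cluster-additive functions and to Fock--Goncharov duality, see \cite{R}, \cite[sec.\ 6]{G}, and \cite{CSL}.

Section \ref{sec:examples} shows that finite type cannot be dropped from Theorem \ref{thm:E}(i), and that $\End(s)=k$ cannot be dropped from Theorem \ref{thm:E}(iii). We do not classify friezes in infinite type for odd $d$. Nor do we know whether Theorem \ref{thm:C}(iii) needs its periodicity assumption.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:chi} attaches an Euler characteristic to each finitely presented functor. Section \ref{sec:index} proves Theorem \ref{thm:B}. Section \ref{sec:defect} studies the failure of a function to be additive on angles. Section \ref{sec:construction} proves Theorems \ref{thm:C} and \ref{thm:D}, and Section \ref{sec:classification} proves Theorem \ref{thm:E}. Section \ref{sec:examples} contains the examples.

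\section{Preliminaries}
\label{sec:prelim}

\begin{Setup}
Throughout Sections \ref{sec:prelim} to \ref{sec:classification}, the data $k$, $d$, $\cS$ are as in the first paragraph of Section \ref{subsec:background}. In particular, $\cS$ is Krull--Schmidt.
\end{Setup}

\begin{Remark}
\label{rmk:angles}
We use the following from \cite[def.\ 2.1 and prop.\ 2.5(a)]{GKO}.
\begin{enumerate}
\item Angles can be rotated in both directions, and each morphism occurs in any prescribed position of some angle.
\item Extend \eqref{equ:angle} to a doubly infinite complex $s_\bullet$ by setting $\sigma_0=\gamma$, $s_{i+d+2}=\Sigma^{-d}s_i$, and $\sigma_{i+d+2}=\Sigma^{-d}\sigma_i$. Then $\cS(x,s_\bullet)$ and $\cS(s_\bullet,x)$ are exact for each $x\in\cS$.
\item Let $a_1\xrightarrow{\alpha_1}a_2\xrightarrow{\alpha_2}\cdots$ and $b_1\xrightarrow{\beta_1}b_2\rightarrow\cdots$ be angles, and let $\phi_i:a_i\rightarrow b_i$ for $i=1,2$ satisfy $\phi_2\alpha_1=\beta_1\phi_1$. Then there is an angle
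\[
 a_2\oplus b_1\rightarrow a_3\oplus b_2\rightarrow\cdots\rightarrow\Sigma^da_1\oplus b_{d+2}\rightarrow\Sigma^d(a_2\oplus b_1)
\]
with first morphism $\left(\begin{smallmatrix}-\alpha_2&0\\ \phi_2&\beta_1\end{smallmatrix}\right)$.
\end{enumerate}
\end{Remark}

Let $\md\cS$ be the category of finitely presented contravariant $k$-linear functors from $\cS$ to vector spaces. Since $\cS$ has weak kernels, $\md\cS$ is abelian, with kernels and cokernels computed objectwise. It is $\Hom$-finite, hence Krull--Schmidt, and its projective objects are the representable functors. There is a pairing
\[
 \Ksp(\cS)\times\Kz(\md\cS)\rightarrow\BZ,\qquad\langle[x],[M]\rangle=\dim_kM(x).
\]
For a morphism $\gamma$, put $M_\gamma=\Img\cS(-,\gamma)$. Thus $\langle[x],[M_\gamma]\rangle=\rank\cS(x,\gamma)$.

\begin{Lemma}
\label{lem:M}
An angle \eqref{equ:angle} induces an exact sequence
\[
 0\rightarrow M_\gamma\circ\Sigma^d\rightarrow\cS(-,s_{d+1})\rightarrow\cdots\rightarrow\cS(-,s_0)\rightarrow M_\gamma\rightarrow0.
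\]
Each object of $\md\cS$ is isomorphic to some $M_\gamma$.
\end{Lemma}

\begin{proof}
The sequence comes from Remark \ref{rmk:angles}(ii), since $M_{\Sigma^{-d}\gamma}\cong M_\gamma\circ\Sigma^d$. If $M$ is the cokernel of $\cS(-,\sigma_1)$, then complete $\sigma_1$ to an angle \eqref{equ:angle} to get $M\cong M_\gamma$.
\end{proof}

\section{The Euler characteristic $\chi$}
\label{sec:chi}

For $d=1$ the next proposition is known, see \cite{CGMZ,FJS1}. The first half of its proof is the $(d+2)$-angulated Schanuel lemma of Nkansah \cite{N}.

\begin{Proposition}
\label{pro:chi}
There is a unique homomorphism $\chi:\Kz(\md\cS)\rightarrow\Ksp(\cS)$ such that
\[
 \chi([M_\gamma])=\sum_{i=0}^{d+1}(-1)^i[s_i]
\]
for each angle \eqref{equ:angle}. Its cokernel is $\Kz(\cS)$.
\end{Proposition}

\begin{proof}
Uniqueness and the last claim follow from Lemma \ref{lem:M}.

Suppose that two angles $s_\bullet$ and $s'_\bullet$ give the same functor $M$ up to isomorphism. Schanuel's lemma, applied to the two sequences of Lemma \ref{lem:M}, gives
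\[
 (M\circ\Sigma^d)\oplus\cS(-,a)\cong(M\circ\Sigma^d)\oplus\cS(-,b),
\]
where $a=s_0\oplus s'_1\oplus s_2\oplus\cdots$ and $b=s'_0\oplus s_1\oplus s'_2\oplus\cdots$, with subscripts up to $d+1$. Cancellation in $\md\cS$ and Yoneda's lemma give $a\cong b$. So the alternating sum depends only on the isomorphism class of $M$. Denote it by $\chi(M)$.

Now let $0\rightarrow M'\rightarrow M\rightarrow M''\rightarrow0$ be exact, and choose angles $s'_\bullet$ and $s''_\bullet$ giving $M'$ and $M''$. The horseshoe lemma provides $h_1:s''_1\rightarrow s'_0$ and $h_2:s''_2\rightarrow s'_1$ such that $\sigma'_1h_2+h_1\sigma''_2=0$ and $M$ is presented by
\[
 \begin{pmatrix}\sigma''_1&0\\h_1&\sigma'_1\end{pmatrix}:s''_1\oplus s'_1\rightarrow s''_0\oplus s'_0.
\]
Rotate the two angles so that they begin with $\sigma''_2$ and $\sigma'_1$, and apply Remark \ref{rmk:angles}(iii) with $\phi_1=-h_2$ and $\phi_2=h_1$. The resulting angle has terms $s''_i\oplus s'_i$ for $i=1,0,\ldots,-d$. Its first morphism is the displayed one followed by an automorphism, so it also presents $M$. Rotating back $d$ times gives an angle \eqref{equ:angle} with $s_i=s''_i\oplus s'_i$ and $M_\gamma\cong M$. Hence $\chi(M)=\chi(M')+\chi(M'')$.
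\end{proof}

\section{Additivity of the index without an ambient category}
\label{sec:index}

In this section $t$ is a cluster tilting object, and $\cT$, $\Gamma$, $F$, $\oS$ are as in the introduction. We view $\Ksp(\cT)$ as a subgroup of $\Ksp(\cS)$ and write $Q_s=\oS(-,s)$. The Calabi--Yau property is not assumed.

\begin{Lemma}
\label{lem:Q}
Each angle \eqref{equ:resolution} satisfies $M_\varepsilon\cong Q_s$, so
\begin{equation}
\label{equ:index}
 \idx(s)=[s]-\chi([Q_s]).
\end{equation}
The index is a well defined homomorphism $\Ksp(\cS)\rightarrow\Ksp(\cT)$ which is the identity on $\Ksp(\cT)$, and $\idx\big(\chi([Q_s])\big)=0$.
\end{Lemma}

\begin{proof}
Since $t$ is rigid, $\varepsilon$ annihilates each morphism $x\rightarrow s$ which factors through $\cT$. Conversely, a morphism annihilated by $\varepsilon$ factors through $t_0$. Hence $M_\varepsilon\cong Q_s$, and Proposition \ref{pro:chi} gives \eqref{equ:index}. Its right hand side is additive in $s$ and independent of choices, and $Q_s=0$ for $s\in\cT$. The last claim follows by applying $\idx$ to \eqref{equ:index}.
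\end{proof}

\begin{Lemma}
\label{lem:coresolution}
Let $t_d\rightarrow\cdots\rightarrow t_0\xrightarrow{\rho}\Sigma^dx\rightarrow\Sigma^dt_d$ be an angle with $t_j\in\cT$, and put $u_j=\Sigma^{-d}t_j$. There is an exact sequence, natural in $s$,
\[
 0\rightarrow\oS(x,s)\rightarrow\cS(u_0,s)\rightarrow\cS(u_1,s)\rightarrow\cdots\rightarrow\cS(u_d,s),
\]
whose first map is induced by $\Sigma^{-d}\rho$.
\end{Lemma}

\begin{proof}
The long complex of the angle contains $u_d\rightarrow\cdots\rightarrow u_0\xrightarrow{\Sigma^{-d}\rho}x\rightarrow t_d$. Apply $\cS(-,s)$. The kernel of $\cS(\Sigma^{-d}\rho,s)$ consists of the morphisms which factor through $x\rightarrow t_d$. It contains every morphism which factors through $\cT$, because $\cS(u_0,\cT)=0$.
\end{proof}

The next lemma is in the spirit of the theorem of Jacobsen and J\o rgensen \cite{JJ} that $\oS$ is $d$-abelian. We prove it directly.

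\begin{Lemma}
\label{lem:resolution}
If an angle \eqref{equ:angle} satisfies $F\gamma=0$, then there is an exact sequence
\[
 0\rightarrow Q_{s_{d+1}}\rightarrow\cdots\rightarrow Q_{s_0}\rightarrow M_\gamma\rightarrow0.
\]
\end{Lemma}

\begin{proof}
Each morphism to $s_0$ which factors through $\cT$ is annihilated by $\gamma$, so factors through $\sigma_1$. Hence the cokernel of $Q_{s_1}\rightarrow Q_{s_0}$ equals that of $\cS(-,\sigma_1)$, which is $M_\gamma$.

For exactness at the other terms, fix $x\in\cS$ and choose $u_0,\ldots,u_d$ as in Lemma \ref{lem:coresolution}. Consider the complexes
\begin{align*}
 Z^0&=\big(\oS(x,s_{d+1})\rightarrow\cdots\rightarrow\oS(x,s_0)\big),\\
 C^j&=\big(\cS(u_j,s_{d+1})\rightarrow\cdots\rightarrow\cS(u_j,s_0)\big)\quad\text{for }0\leqslant j\leqslant d,
\end{align*}
in homological degrees $d+1,\ldots,0$. The map $\cS(u_j,\Sigma^{-d}\gamma)$ can be identified with $\cS(t_j,\gamma)=0$, so $H_i(C^j)=0$ for $i\geqslant1$.

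Let $Z^{j+1}$ be the image of $C^j\rightarrow C^{j+1}$. Lemma \ref{lem:coresolution} gives short exact sequences of complexes
\[
 0\rightarrow Z^j\rightarrow C^j\rightarrow Z^{j+1}\rightarrow0\quad\text{for }0\leqslant j\leqslant d-1.
\]
Their connecting maps $H_{i+1}(Z^{j+1})\rightarrow H_i(Z^j)$ are surjective for $i\geqslant1$. So $H_i(Z^0)$ is a quotient of $H_{i+d}(Z^d)$ for $i\geqslant 1$. The latter is zero for $i\geqslant2$ by degree reasons. It is zero for $i=1$ because $Z^d\subseteq C^d$ implies $H_{d+1}(Z^d)\subseteq H_{d+1}(C^d)=0$.
\end{proof}

\begin{Theorem}
\label{thm:theta}
There is a unique homomorphism $\theta:\Kz(\md\Gamma)\rightarrow\Ksp(\cT)$ such that $\sum_{i=0}^{d+1}(-1)^i\idx(s_i)=\theta([\Img F\gamma])$ for each angle \eqref{equ:angle}. Each $N\in\md\Gamma$ is isomorphic to $\Img F\gamma$ for some $\gamma$.
\end{Theorem}

\begin{proof}
Put $\psi=\idx\circ\chi$. If $M\in\md\cS$ vanishes at $t$, then $M\cong M_\gamma$ with $F\gamma=0$, so Lemmas \ref{lem:resolution} and \ref{lem:Q} give $\psi([M])=0$.

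For $N\in\md\Gamma$, set $LN=N\otimes_\Gamma\cS(-,t)$. The functor $L$ is right exact and sends $\Gamma$ to $\cS(-,t)$, so it takes values in $\md\cS$. Moreover, $(LN)(t)\cong N$ naturally. If $0\rightarrow N'\rightarrow N\rightarrow N''\rightarrow0$ is exact, then $LN'\rightarrow LN\rightarrow LN''\rightarrow0$ is exact and the kernel of its first map vanishes at $t$. Hence $\theta([N])=\psi([LN])$ defines a homomorphism.

For $M\in\md\cS$, the kernel and cokernel of the canonical morphism $L(M(t))\rightarrow M$ vanish at $t$. So $\theta([M(t)])=\psi([M])$, and $M=M_\gamma$ gives the required formula. Finally, $LN\cong M_\gamma$ for some $\gamma$, whence $N\cong\Img F\gamma$. This also proves uniqueness.
\end{proof}

\section{The defect of an additive function}
\label{sec:defect}

The Calabi--Yau property is not assumed in this section either.

\begin{Definition}
The \emph{defect} of an additive function $f$ is the homomorphism $\delta_f=f\circ\chi:\Kz(\md\cS)\rightarrow\BZ$. We write $\delta_f(\gamma)=\delta_f([M_\gamma])$, so $\delta_f(\gamma)=\sum_{i=0}^{d+1}(-1)^if(s_i)$ for each angle \eqref{equ:angle}.
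\end{Definition}

Equation \eqref{equ:r} now reads $\delta_f=\langle[r],-\rangle$. The functions of defect zero form the group $\Hom(\Kz(\cS),\BZ)$. The trivial angle $s\rightarrow0\rightarrow\cdots\rightarrow0\rightarrow\Sigma^ds\xrightarrow{\id}\Sigma^ds$ shows that
\begin{equation}
\label{equ:identity}
 \delta_f(\id_{\Sigma^ds})=f(\Sigma^ds)+(-1)^{d+1}f(s).
\end{equation}

The following reciprocity formula produces functions with prescribed defect.

\begin{Proposition}
\label{pro:reciprocity}
For a morphism $\gamma$, the additive function $g_\gamma(x)=\rank\cS(\Sigma^{-d}\gamma,x)$ has defect
\[
 \delta_{g_\gamma}=(-1)^{d+1}\langle\chi([M_\gamma]),-\rangle.
\]
Hence $\langle c,-\rangle$ is the defect of an additive function for each $c\in\Img\chi$.
\end{Proposition}

\begin{proof}
Let $\eta$ be any morphism. Choose angles ending in $\gamma$ and $\eta$, with long complexes $(s_\bullet,\sigma_\bullet)$ and $(v_\bullet,\nu_\bullet)$, so that $\sigma_0=\gamma$ and $\nu_0=\eta$. Set
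\[
 a_{i,j}=\rank\cS(s_i,\nu_j),\qquad b_{i,j}=\rank\cS(\sigma_i,v_j),\qquad c_{i,j}=\rank\cS(\sigma_i,\nu_j),
\]
where $\cS(\sigma_i,\nu_j):\cS(s_{i-1},v_j)\rightarrow\cS(s_i,v_{j-1})$. Since $\sigma_{d+2}=\Sigma^{-d}\gamma$, we must prove
\begin{equation}
\label{equ:goal}
 \sum_{j=0}^{d+1}(-1)^jb_{d+2,j}=(-1)^{d+1}\sum_{i=0}^{d+1}(-1)^ia_{i,0}.
\end{equation}

The space $\cS(s_i,v_j)$ has the subspaces
\[
 A=\Img\cS(s_i,\nu_{j+1})=\Ker\cS(s_i,\nu_j),\qquad B=\Img\cS(\sigma_i,v_j)=\Ker\cS(\sigma_{i+1},v_j),
\]
of dimensions $a_{i,j+1}$ and $b_{i,j}$, and of codimensions $a_{i,j}$ and $b_{i+1,j}$. Applying $\cS(s_i,\nu_j)$ to $B$ and $\cS(\sigma_{i+1},v_j)$ to $A$ shows
\[
 c_{i,j}=\dim B-\dim(A\cap B),\qquad c_{i+1,j+1}=\dim A-\dim(A\cap B).
\]
Computing $\dim B-\dim A$ in three ways, we get
\begin{equation}
\label{equ:three}
 b_{i,j}-a_{i,j+1}=c_{i,j}-c_{i+1,j+1}=a_{i,j}-b_{i+1,j}.
\end{equation}

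Put $h(i,j)=a_{i,j}-c_{i,j}-c_{i+1,j}$. The second equality in \eqref{equ:three}, followed by the first with $i+1$ in place of $i$, gives
\[
 h(i,j)=b_{i+1,j}-c_{i+1,j}-c_{i+1,j+1}=h(i+1,j+1).
\]
So $h(i,j)$ depends only on $i-j$. Writing it as $h_{i-j}$, we have
\[
 a_{i,0}=c_{i,0}+c_{i+1,0}+h_i,\qquad b_{d+2,j}=c_{d+2,j}+c_{d+2,j+1}+h_{d+1-j}.
\]
With $H=\sum_{i=0}^{d+1}(-1)^ih_i$, the two sums in \eqref{equ:goal} telescope to
\begin{align*}
 \sum_{i=0}^{d+1}(-1)^ia_{i,0}&=c_{0,0}+(-1)^{d+1}c_{d+2,0}+H,\\
 \sum_{j=0}^{d+1}(-1)^jb_{d+2,j}&=c_{d+2,0}+(-1)^{d+1}c_{d+2,d+2}+(-1)^{d+1}H.
\end{align*}
Since $\Sigma^d$ is an equivalence, $c_{d+2,d+2}=c_{0,0}$, and \eqref{equ:goal} follows. The last claim holds because the elements $\chi([M_\gamma])$ generate $\Img\chi$.
\end{proof}

\begin{Lemma}
\label{lem:formula}
Let $t$ be cluster tilting, $r$ any object, $f$ an additive function, and $\varphi$ the restriction of $f$ to $\Ksp(\cT)$. Then $\delta_f=\langle[r],-\rangle$ if and only if
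\[
 f=\varphi\circ\idx+\dim_k\oS(r,-)\quad\text{and}\quad\varphi\theta=(-1)^d\langle\idx(\Sigma^dr),-\rangle.
\]
\end{Lemma}

\begin{proof}
Take the angle of Lemma \ref{lem:coresolution} for $x=r$. That lemma says $\dim_k\oS(r,-)=g_\rho$, and rotating the angle shows $\chi([M_\rho])=\idx(\Sigma^dr)+(-1)^{d+1}[r]$. Note that $M(t')\cong\Hom_\Gamma(Ft',M(t))$ for $t'\in\cT$ and $M\in\md\cS$. So by Theorem \ref{thm:theta} and Proposition \ref{pro:reciprocity}, the defect of $\varphi\circ\idx+g_\rho$ at a morphism $\eta$ is
\begin{equation}
\label{equ:defect}
 \varphi\theta([N])+\rank\cS(r,\eta)+(-1)^{d+1}\langle\idx(\Sigma^dr),[N]\rangle,\quad\text{where }N=\Img F\eta.
\end{equation}
This proves ``if''.

Conversely, let $\delta_f=\langle[r],-\rangle$. Applying $f$ to \eqref{equ:index} gives
\[
 f(s)=\varphi\big(\idx(s)\big)+\delta_f([Q_s])=\varphi\big(\idx(s)\big)+\dim_k\oS(r,s).
\]
So \eqref{equ:defect} equals $\rank\cS(r,\eta)$ for each $\eta$. As every $N\in\md\Gamma$ occurs, the formula for $\varphi\theta$ follows.
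\end{proof}

\section{Construction of tropical friezes}
\label{sec:construction}

\begin{Setup}
In Sections \ref{sec:construction} and \ref{sec:classification}, the category $\cS$ is $2d$-Calabi--Yau. Thus there is a natural non-degenerate pairing
\[
 (-,-):\cS(s,\Sigma^ds')\times\cS(s',\Sigma^ds)\rightarrow k.
\]
\end{Setup}

\begin{Lemma}
\label{lem:reformulation}
Let $f$ be an additive function.
\begin{enumerate}
\item If $\cS(s,\Sigma^ds')\neq0$, then \eqref{equ:frieze} is equivalent to
\begin{equation}
\label{equ:min}
 \min\{\,\delta_f(\gamma),\,(-1)^{d+1}\delta_f(\gamma')\,\}=0,
\end{equation}
the minimum being over all non-zero $\gamma:s\rightarrow\Sigma^ds'$ and $\gamma':s'\rightarrow\Sigma^ds$.
\item If $f$ is a strong tropical frieze, then $\delta_f([M])\geqslant0$ for each $M\in\md\cS$.
\item Let $d$ be even. Then $f$ is a tropical frieze if and only if $\delta_f(\gamma)=0$ for each $\gamma:s\rightarrow\Sigma^ds'$ with $s,s'$ an exchange pair. It is a strong tropical frieze if and only if $\delta_f=0$.
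\end{enumerate}
\end{Lemma}

\begin{proof}
If $S$ denotes the left hand side of \eqref{equ:frieze}, then $\delta_f(\gamma)=S-X(\gamma)$ and $\delta_f(\gamma')=(-1)^{d+1}(S-Y(\gamma'))$. This gives (i), and (ii) follows by Lemma \ref{lem:M}.

Let $d$ be even and $\gamma:s\rightarrow\Sigma^ds'$ non-zero. Equation \eqref{equ:min} for the pair $(s,s')$ gives $\delta_f(\gamma)\geqslant0$, and for the pair $(s',s)$ it gives $-\delta_f(\gamma)\geqslant0$. This proves the ``only if'' parts of (iii). The ``if'' parts are clear from (i).
\end{proof}

The next lemma adapts the dichotomy argument of \cite{P} and \cite[lem.\ 6.1]{J}.

\begin{Lemma}
\label{lem:dichotomy}
If $\gamma:s\rightarrow\Sigma^ds'$ satisfies $\cS(x,\gamma)\neq0$, then some non-zero $\gamma':s'\rightarrow\Sigma^ds$ factors through $\Sigma^dx$.
\end{Lemma}

\begin{proof}
Choose $a:x\rightarrow s$ with $\gamma a\neq0$, and then $b:s'\rightarrow\Sigma^dx$ with $(\gamma a,b)\neq0$. By naturality, $\gamma'=\Sigma^d(a)\,b$ satisfies $(\gamma,\gamma')=(\gamma a,b)\neq0$.
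\end{proof}

\begin{Lemma}
\label{lem:criterion}
Let $d$ be odd, $r$ rigid, and $f$ an additive function. Suppose that $\delta_f(\gamma)\geqslant0$ for each $\gamma$, with equality whenever $\cS(r,\gamma)=0$. Then $f$ is a strong tropical frieze.
\end{Lemma}

\begin{proof}
Let $\gamma:s\rightarrow\Sigma^ds'$ be non-zero. If $\cS(r,\gamma)=0$, then $\delta_f(\gamma)=0$. Otherwise, Lemma \ref{lem:dichotomy} gives a non-zero $\gamma':s'\rightarrow\Sigma^ds$ factoring through $\Sigma^dr$. Then $\cS(r,\gamma')=0$ since $r$ is rigid, so $\delta_f(\gamma')=0$. In both cases \eqref{equ:min} holds.
\end{proof}

For indecomposable $s$, let $S_s=\cS(-,s)/\rad_{\cS}(-,s)$ be the corresponding simple functor.

\begin{Lemma}
\label{lem:AR}
If $\End(s)=k$, then $s,\Sigma^ds$ is an exchange pair, and each non-zero $\omega:s\rightarrow\Sigma^{2d}s$ satisfies $M_\omega\cong S_s$.
\end{Lemma}

\begin{proof}
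The space $\cS(s,\Sigma^{2d}s)$ is dual to $\End(s)$, so it is one dimensional, and $\omega$ corresponds to an isomorphism $w:\End(s)\rightarrow k$. For $a:x\rightarrow s$, the morphism $\omega a$ corresponds to the linear form $b\mapsto w(ab)$ on $\cS(s,x)$. Hence $\omega a\neq0$ if and only if $a$ is a split epimorphism. So $\Ker\cS(-,\omega)=\rad_{\cS}(-,s)$.
\end{proof}

\begin{Theorem}
\label{thm:index_frieze}
Let $t$ be cluster tilting and $\varphi:\Ksp(\cT)\rightarrow\BZ$ a homomorphism. Let $(*)$ be the condition $\varphi\theta\geqslant0$ if $d$ is odd, and the condition $\varphi\theta=0$ if $d$ is even.
\begin{enumerate}
\item $\varphi\circ\idx$ is a strong tropical frieze if and only if $(*)$ holds. If it is a tropical frieze and each indecomposable summand of $t$ has endomorphism ring $k$, then $(*)$ holds.
\item A strong tropical frieze $f$ factors through $\idx$ if and only if $f(\Sigma^dt)=(-1)^df(t)$.
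\item If $d$ is even, $(\Sigma^d)^nt\cong t$ for some $n\geqslant1$, and $\varphi\theta\geqslant0$, then $\varphi\theta=0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i): Put $f=\varphi\circ\idx$. By Theorem \ref{thm:theta} we have $\delta_f(\gamma)=\varphi\theta([\Img F\gamma])$, and every $\Gamma$-module occurs as $\Img F\gamma$. For even $d$, the first claim is now Lemma \ref{lem:reformulation}(iii). For odd $d$, it follows from Lemma \ref{lem:reformulation}(ii) and Lemma \ref{lem:criterion} with $r=t$.

For the second claim, apply Lemma \ref{lem:AR} to an indecomposable summand $s$ of $t$. Lemma \ref{lem:reformulation} shows that $\delta_f(\omega)=\varphi\theta([S_s(t)])$ is non-negative for odd $d$ and zero for even $d$. Each simple $\Gamma$-module has the form $S_s(t)$, so $(*)$ holds.

(ii): By \eqref{equ:identity}, the equation in (ii) says that $\delta_f(\id_{\Sigma^dt})=0$. This holds if $f$ factors through $\idx$, since $F(\Sigma^dt)=0$.

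Conversely, suppose that $\delta_f$ vanishes on $\cS(-,\Sigma^dt)$. It is non-negative on $\md\cS$ by Lemma \ref{lem:reformulation}(ii), so it vanishes on all subobjects of finite direct sums of copies of $\cS(-,\Sigma^dt)$. By Lemma \ref{lem:Q}, each $Q_s$ is such a subobject. Applying $f$ to \eqref{equ:index} gives $f(s)=f(\idx(s))$.

(iii): Put $f=\varphi\circ\idx$. As $d$ is even, \eqref{equ:identity} gives
\[
 \sum_{i=1}^n\varphi\theta\big([F((\Sigma^d)^it)]\big)=f\big((\Sigma^d)^nt\big)-f(t)=0.
\]
All terms are non-negative, so the last term $\varphi\theta([\Gamma])$ is zero. Each simple module is a composition factor of $\Gamma$, so $\varphi\theta=0$.
\end{proof}

\begin{Theorem}
\label{thm:rigid_frieze}
Let $d$ be odd and $r$ rigid.
\begin{enumerate}
\item Each additive function with defect $\langle[r],-\rangle$ is a strong tropical frieze. There is such a function if $[r]=0$ in $\Kz(\cS)$.
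\item If $t$ is cluster tilting, then these functions are precisely the $\varphi\circ\idx+\dim_k\oS(r,-)$ with $\varphi\theta=-\langle\idx(\Sigma^dr),-\rangle$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (i) follows from Lemma \ref{lem:criterion} and Proposition \ref{pro:reciprocity}, because $[r]=0$ in $\Kz(\cS)$ means $[r]\in\Img\chi$. Part (ii) is Lemma \ref{lem:formula}, as $\oS(r,-)$ vanishes on $\cT$.
\end{proof}

\section{Classification of tropical friezes in finite type}
\label{sec:classification}

\begin{Setup}
In this section, $\cS$ has finite type and $\End(s)/\rad\End(s)=k$ for each indecomposable $s$. We let $g$ be the direct sum of one indecomposable object from each isomorphism class.
\end{Setup}

The category $\md\cS$ is equivalent to $\md\End(g)$. So $\Kz(\md\cS)$ has the basis $\{[S_s]\}$, which is dual to the basis $\{[s]\}$ of $\Ksp(\cS)$ under $\langle-,-\rangle$. Hence each additive function $f$ determines a unique $m(f)\in\Ksp(\cS)$ with
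\[
 \delta_f=\langle m(f),-\rangle,\qquad\text{namely}\quad m(f)=\sum_s\delta_f([S_s])\,[s].
\]

\begin{Lemma}
\label{lem:m}
\begin{enumerate}
\item There is an exact sequence
\[
 0\rightarrow\Hom(\Kz(\cS),\BZ)\rightarrow\Hom(\Ksp(\cS),\BZ)\xrightarrow{m}\Ksp(\cS)\rightarrow\Kz(\cS)\rightarrow0.
\]
\item If $d$ is even and $m(f)=[r]$ for an object $r$, then $r=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): Only $\Img m=\Img\chi$ needs proof. By Proposition \ref{pro:reciprocity} we have $m(g_\gamma)=(-1)^{d+1}\chi([M_\gamma])$, and these elements generate $\Img\chi$. So it suffices to show that the $g_\gamma$ generate the group of additive functions.

Serre duality gives $g_\gamma(x)=\rank\cS(x,\Sigma^d\gamma)$. For indecomposable $s$, Lemma \ref{lem:M} lets us choose $\gamma$ with $M_{\Sigma^d\gamma}\cong S_s$. Then $g_\gamma(x)$ is the multiplicity of $s$ in $x$, and these multiplicities form a basis of the additive functions.

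(ii): We have $\Sigma^dg\cong g$, so \eqref{equ:identity} gives $\dim_k\cS(r,g)=\delta_f(\id_{\Sigma^dg})=f(\Sigma^dg)-f(g)=0$.
\end{proof}

\begin{Theorem}
\label{thm:classification}
\begin{enumerate}
\item An additive function $f$ is a strong tropical frieze if and only if $m(f)=[r]$ for a rigid object $r$. The map $f\mapsto r$ induces a bijection from strong tropical friezes modulo $\Hom(\Kz(\cS),\BZ)$ to isomorphism classes of rigid objects of class zero in $\Kz(\cS)$. If $d$ is even, then only $r=0$ occurs.
\item Let $f$ and $r$ correspond, and let $t$ be cluster tilting. Then $f$ factors through $\idx$ if and only if $r\in\cT$.
\item Suppose that $\End(s)=k$ for each indecomposable $s$. If an additive function satisfies \eqref{equ:frieze} for the pairs $(s,\Sigma^ds)$ with $s$ indecomposable, then it is a strong tropical frieze. In particular, each tropical frieze is strong.
\end{enumerate}
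\end{Theorem}

\begin{proof}
(i): For even $d$, the first claim and the last follow from Lemmas \ref{lem:reformulation}(iii) and \ref{lem:m}(ii).

Let $d$ be odd. If $m(f)=[r]$ with $r$ rigid, then $f$ is a strong tropical frieze by Theorem \ref{thm:rigid_frieze}. Conversely, let $f$ be a strong tropical frieze. The coefficients of $m(f)$ are non-negative by Lemma \ref{lem:reformulation}(ii), so $m(f)=[r]$ for an object $r$. If $\cS(r,\Sigma^dr)\neq0$, then \eqref{equ:min} for the pair $(r,r)$ gives a non-zero $\gamma:r\rightarrow\Sigma^dr$ with $\rank\cS(r,\gamma)=\delta_f(\gamma)=0$. This is impossible, since $\cS(r,\gamma)$ sends $\id_r$ to $\gamma$. So $r$ is rigid.

For any $d$, the bijection now follows from Lemma \ref{lem:m}(i), because $[r]\in\Ksp(\cS)$ determines $r$ up to isomorphism.

(ii): Let $\varphi$ be the restriction of $f$ to $\Ksp(\cT)$. Then $f$ factors through $\idx$ if and only if $f=\varphi\circ\idx$. By Lemma \ref{lem:formula} this means $\oS(r,-)=0$, that is, $r\in\cT$.

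(iii): By Lemma \ref{lem:AR}, Equation \eqref{equ:min} for the pair $(s,\Sigma^ds)$ reads
\[
 \min\{\,\delta_f([S_s]),\,(-1)^{d+1}\delta_f(\id_{\Sigma^ds})\,\}=0.
\]
So all $\delta_f([S_s])$ are non-negative, and $m(f)=[r]$ for an object $r$. If $d$ is even, then $r=0$ by Lemma \ref{lem:m}(ii). If $d$ is odd and $s$ is an indecomposable summand of $r$, then $\delta_f([S_s])>0$, which forces
\[
 \dim_k\cS(r,\Sigma^ds)=\delta_f(\id_{\Sigma^ds})=0.
\]
In both cases $r$ is rigid, and (i) applies.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Tropical friezes which do not come from an index}

Let $d$ be odd, and let $\Phi$ be the path algebra of $d+1\rightarrow\cdots\rightarrow2\rightarrow1$ modulo the square of the radical. This is the algebra $A_2^d$ of \cite{OT}. Let $\cS$ be its higher cluster category; for $d=3$ it is the example of \cite[sec.\ 7]{J}. We need the following facts from \cite[exa.\ 5.17, prop.\ 6.1, and thm.\ 6.4]{OT}, see also \cite[sec.\ 2]{GW}.
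\begin{itemize}[itemsep=4pt]
\item The indecomposable objects $O_A$ are indexed by the $(d+1)$-element subsets $A\subseteq\BZ/(2d+3)$ which contain no two neighbours, and $\Sigma^dO_A=O_{A-1}$.
\item $\cS(O_A,\Sigma^dO_B)$ is one dimensional if $A$ and $B$ alternate around the circle, and zero otherwise.
\item A basic cluster tilting object has $d+1$ indecomposable summands.
\item The exact sequence $0\rightarrow P(1)\rightarrow\cdots\rightarrow P(d+1)\rightarrow I(d+1)\rightarrow0$ of projective and injective $\Phi$-modules induces an angle with $d+2$ indecomposable terms.
\end{itemize}
Each such subset has one gap of length $3$, and its other gaps have length $2$. So it equals $A_i=\{-i,-i+2,\ldots,-i+2d\}$ for a unique $i\in\BZ/(2d+3)$. Writing $o_i=O_{A_i}$, we get
\[
 \Sigma^do_i=o_{i+1},\qquad\cS(o_i,\Sigma^do_j)\neq0\iff j=i\pm1.
\]
In particular $\End(o_i)=k$, so all of Theorem \ref{thm:classification} applies.

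\begin{Proposition}
\label{pro:example}
The tropical friezes $f$ on $\cS$ correspond bijectively to the families $(m_i)_{i\in\BZ/(2d+3)}$ of non-negative integers with $m_im_{i+1}=0$ for each $i$. The correspondence is determined by
\begin{equation}
\label{equ:example}
 f(o_i)+f(o_{i+1})=m_{i-1}+m_{i+1}.
\end{equation}
If $d\geqslant3$, then the family with $m_0=m_3=m_6=1$ and all other $m_i$ equal to zero gives a tropical frieze which is not of the form $\varphi\circ\idx$ for any cluster tilting object and any $\varphi$.
\end{Proposition}

\begin{proof}
In $\Kz(\cS)$ we have $[o_{i+1}]=-[o_i]$. As $2d+3$ is odd, all $[o_i]$ are equal to one element $c$ with $2c=0$. The angle with $d+2$ indecomposable terms gives $c=0$, because $d+2$ is odd. So $\Kz(\cS)=0$.

By Theorem \ref{thm:classification}, tropical friezes correspond bijectively to rigid objects $r=\bigoplus_io_i^{\,m_i}$, and rigidity means $m_im_{i+1}=0$ for each $i$. Equation \eqref{equ:example} is \eqref{equ:identity} for $s=o_i$. It determines $f$, since the cycle has odd length.

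For $d\geqslant3$ the object $r=o_0\oplus o_3\oplus o_6$ is rigid. The indices of the summands of a basic cluster tilting object form a $(d+1)$-element set without neighbours, which has only one gap of length $3$. Such a set cannot contain $0$, $3$, and $6$. Now apply Theorem \ref{thm:classification}(ii).
\end{proof}

The existence of rigid objects which cannot be completed to cluster tilting objects was observed in \cite[sec.\ 8]{OT}. For $d=3$, Equation \eqref{equ:example} gives $f(o_i)=1$ if $i\equiv2$ modulo $3$, and $f(o_i)=0$ otherwise. The Auslander--Reiten quiver has arrows $o_i\rightarrow o_{i+2}$, so this is the frieze in Figure \ref{fig:frieze}.

\subsection{Tropical friezes which are not strong}

Let $d$ be odd, let $k$ have characteristic $2$, and put $R=k[x]/(x^2)$. The category $\cS$ of finitely generated free $R$-modules is $(d+2)$-angulated with $\Sigma^d=\id$ by \cite{BJT}. It is $2d$-Calabi--Yau because $R$ is symmetric.

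There are no exchange pairs, since $\dim_k\cS(R,\Sigma^dR)=2$. So every additive function is a tropical frieze. On the other hand, the only rigid object is $0$, and $2[R]=0$ in $\Kz(\cS)$. By Theorem \ref{thm:classification}(i), the only strong tropical frieze is zero.

\subsection{A strong tropical frieze which does not come from a rigid object}

Let $d=1$, let $k$ be algebraically closed, and let $\cS$ be the cluster category of the Kronecker quiver, see \cite{BMRRT}. An indecomposable object is either transjective or lies in one of the homogeneous tubes, whose objects are not rigid. Let $R_\lambda$ be the object at the mouth of the tube $\lambda\in\mathbb{P}^1(k)$. Then $\Sigma R_\lambda\cong R_\lambda$, and there are no non-zero morphisms between different tubes. If $s$ is transjective, then $\cS(R_\lambda,s)$ and $\cS(s,R_\lambda)$ are one dimensional.

Let $f(s)$ be the number of transjective indecomposable summands of $s$. For each $s$ we have $f(s)=\dim_k\cS(R_\lambda,s)$ for all but finitely many $\lambda$. So for each $\gamma$, the long exact sequence gives
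\[
 \delta_f(\gamma)=\rank\cS(R_\lambda,\gamma)+\rank\cS(R_\lambda,\Sigma^{-1}\gamma)=2\rank\cS(R_\lambda,\gamma)\geqslant0
\]
for all but finitely many $\lambda$. If $\delta_f(\gamma)>0$, then Lemma \ref{lem:dichotomy} gives a non-zero $\gamma'$ in the opposite direction which factors through some $\Sigma R_\lambda$. Then $\cS(R_\mu,\gamma')=0$ for $\mu\neq\lambda$, so $\delta_f(\gamma')=0$. Thus $f$ is a strong tropical frieze.

Suppose that $\delta_f=\langle[r],-\rangle$ with $r$ rigid. Then $\dim_k\cS(r,R_\lambda)=\delta_f(\id_{R_\lambda})=0$. The summands of $r$ are transjective, so $r=0$. But $\delta_f(\id_s)=2$ for transjective indecomposable $s$, a contradiction.

\end{document}
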